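\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{defn}{Definition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\Rn}{\mathbb R^n}
\newcommand{\Sn}{\mathbb S^n}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{\bf A short proof of blow-up asymptotics and compactness
for critical Dirac equations on $\mathbb S^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorems of Li and Tang on the equation
\[
D_{g_0}\psi_i=H_i|\psi_i|^{\frac2{n-1}}\psi_i
\qquad\text{on }\Sn,\quad n\ge3:
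\]
concentration at the first mass threshold, isolated simplicity of the
blow-up point, and compactness slightly above the threshold.
We rescale the solutions at a maximum and then invert them. The inverted
solutions stay bounded, since otherwise the same rescaling would produce
a second bubble. This gives sharp global asymptotics at the outset.
Simplicity follows by interpolation, and compactness follows from one
dilation identity centered at the barycenter of the mass.

No small-energy estimate, cylindrical analysis or Green limit is used.
The asymptotics and the obstruction on the Hessian hold at every mass
level below twice the threshold, and simplicity requires only a H\"older
bound on the coefficients.
\end{abstract}

\section{Introduction}
Let $D_{g_0}$ be the Dirac operator of the round sphere $(\Sn,g_0)$,
with $n\ge3$ throughout. This paper concerns the conformally covariant
equation
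\begin{equation}\label{eq:dirac}
D_{g_0}\psi=H|\psi|^{2^*-2}\psi\qquad\text{on }\Sn,
\qquad 2^*=\frac{2n}{n-1},
\end{equation}
for a given positive continuous function $H$. We call
$\int|\psi|^{2^*}$ the mass of $\psi$, and put
\[
m_n=\Bigl(\frac n2\Bigr)^n|\Sn|,\qquad
H_{\max}=\max_{\Sn}H,\qquad m_H=H_{\max}^{-n}\,m_n .
\]
The number $m_H$ is the first threshold for blow-up.

For constant $H$, the equation comes from minimizing the first positive
Dirac eigenvalue in a conformal class \cite{Ammann}. A Kazdan--Warner
identity for variable $H$ is due to Ammann, Humbert and Ould Ahmedou
\cite{AHO}. Isobe \cite{Isobe} described bubbling in the energy space and
showed that a bubble with coefficient $1$ has mass at least $m_n$.
Borrelli, Malchiodi and Wu \cite{BMW} determined the bubbles of mass
$m_n$, and Frank and Loss \cite{FL1} proved the corresponding lower bound
for arbitrary real potentials.

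Li and Tang \cite{LT} recently obtained a pointwise description of
blow-up at the level $m_H$ and deduced a compactness theorem under $C^2$
perturbations of $H$. Xu \cite{Xu} then showed that $C^2$ cannot be
replaced there by $C^{1,\alpha}$ with $\alpha<1$. He also proved
compactness in certain energy intervals that stay away from the
threshold, by locating the bubble at a critical point of $H$ and using an
energy gap. Our purpose is to prove the three theorems of \cite{LT} by a
much shorter route.

Consider weak solutions $\psi_i\in H^{1/2}(\Sn,\Sigma\Sn)$ of
\begin{equation}\label{eq:seq}
D_{g_0}\psi_i=H_i|\psi_i|^{2^*-2}\psi_i,
\qquad H_i\to H>0\ \text{ in }C^0(\Sn),
\end{equation}
such that
\begin{equation}\label{eq:blow}
\limsup_{i\to\infty}\int_{\Sn}|\psi_i|^{2^*}dv_{g_0}\le\Lambda,
\qquad \|\psi_i\|_{L^\infty(\Sn)}\to\infty .
\end{equation}
Given $p\in\Sn$, let $\pi_p$ be the stereographic projection from $-p$,
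so that $\pi_p(p)=0$. We write $\varphi_i$ for the conformal pull-back of
$\psi_i$ to $\Rn$ by $\pi_p^{-1}$ (see Section~\ref{sec:conf}), and set
$\widetilde H_i=H_i\circ\pi_p^{-1}$, $\widetilde H=H\circ\pi_p^{-1}$.
The following terminology is that of \cite{LT}, modeled on \cite{Li}.

\begin{defn}\label{def}
We call $p$ a \emph{blow-up point} if $|\psi_i(x_i)|\to\infty$ for some
$x_i\to p$. It is \emph{isolated} if $|\varphi_i|$ has local maximum
points $y_i\to0$ with $|\varphi_i(y_i)|\to\infty$ such that
$|y-y_i|^{\frac{n-1}2}|\varphi_i(y)|\le C$ on $B_{\bar r}(y_i)$ for large
$i$, with $C,\bar r>0$ fixed. It is \emph{isolated simple} if, in
addition, there is a fixed $\rho\in(0,\bar r)$ such that for large $i$
\[
\overline w_i(r)=\frac{r^{n-1}}{|\partial B_r|}
\int_{\partial B_r(y_i)}|\varphi_i|^2\,d\sigma
\]
has exactly one critical point in $(0,\rho)$.
\end{defn}

From now on $y_i$ is a maximum point of $|\varphi_i|$ over $\Rn$, and
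\begin{equation}\label{eq:rescale}
\lambda_i=|\varphi_i(y_i)|^{-\frac2{n-1}},\qquad
\Phi_i(z)=\lambda_i^{\frac{n-1}2}\varphi_i(y_i+\lambda_iz),\qquad
K_i(z)=\widetilde H_i(y_i+\lambda_iz).
\end{equation}
The next three statements are Theorems 1.1--1.3 of \cite{LT}, except that
the second is stated there under the stronger assumption of a $C^1$
bound.

\begin{thm}\label{thm:conc}
Assume \eqref{eq:seq} and \eqref{eq:blow} with $\Lambda=m_H$. Then a
subsequence has the following properties.
\begin{enumerate}
\item[(i)] It has exactly one blow-up point $p$. Moreover
$H(p)=H_{\max}$, and
$|\psi_i|^{2^*}dv_{g_0}\rightharpoonup m_H\delta_p$ as measures.
\item[(ii)] In the chart $\pi_p$ we have $y_i\to0$ and $\lambda_i\to0$,
and $\Phi_i$ converges uniformly and in $L^{2^*}(\Rn)$ to
\[
\Phi(z)=H(p)^{-\frac{n-1}2}\sqrt\lambda
\Bigl(\frac{2\lambda}{\lambda^2+|z|^2}\Bigr)^{\frac n2}
\Bigl(1-\frac z\lambda\Bigr)\cdot\widetilde\Phi_0,
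\qquad\lambda=\frac n{H(p)},
\]
where $\widetilde\Phi_0$ is a constant spinor of length
$\frac1{\sqrt2}(\frac n2)^{\frac{n-1}2}$.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:simple}
In Theorem~\ref{thm:conc}, suppose also that the $H_i$ are uniformly
bounded in $C^{0,\alpha}$ on a neighborhood of $p$, for some
$\alpha\in(0,1)$. Then $p$ is isolated simple.
\end{thm}

\begin{thm}\label{thm:compact}
Suppose that $H\in C^2(\Sn)$ is positive and that
$\Delta_{g_0}H=\dv\nabla H$ is negative at each global maximum point of
$H$. There are $\varepsilon,\delta,C>0$, depending only on $n$ and $H$,
with the following property. If $\widehat H\in C^2(\Sn)$ is positive,
$\|\widehat H-H\|_{C^2}<\delta$, and $\psi\in H^{1/2}(\Sn,\Sigma\Sn)$
satisfies
\[
D_{g_0}\psi=\widehat H|\psi|^{2^*-2}\psi,\qquad
\int_{\Sn}|\psi|^{2^*}dv_{g_0}\le m_{\widehat H}+\varepsilon,
\]
then $\|\psi\|_{L^\infty(\Sn)}\le C$.
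\end{thm}

We derive all three from one estimate, valid in a larger range of masses.

\begin{thm}\label{thm:key}
Assume \eqref{eq:seq} and \eqref{eq:blow} with $\Lambda<2m_H$. Then a
subsequence has exactly one blow-up point $p$, and $p$ is isolated. In
the chart $\pi_p$ we have $y_i\to0$, $\lambda_i\to0$, and
\begin{gather}
|\Phi_i(z)|\le C(1+|z|)^{1-n}\qquad\text{for all }z\in\Rn,
\label{eq:decay}\\
\sup_{z\in\Rn}\,(1+|z|)^{n-1}|\Phi_i(z)-\Phi(z)|\longrightarrow0 .
\label{eq:weighted}
\end{gather}
Here $C$ is independent of $i$, and $\Phi$ solves
$D\Phi=H(p)|\Phi|^{2^*-2}\Phi$ in $\Rn$ with $|\Phi|\le|\Phi(0)|=1$.
\end{thm}

In the same range we show that, if $H_i\to H$ in $C^2$ near $p$, then $p$
is a critical point of $H$ whose Hessian is zero or indefinite
(Proposition~\ref{prop:hess}). This gives compactness up to explicit mass
levels (Corollary~\ref{cor:range}). These arguments use neither a formula
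for $\Phi$ nor any symmetry of it. This matters because it is an open
question whether every bubble of mass less than $2m_n$ is a ground state
\cite{Xu}.

Let us compare the two proofs. In \cite{LT}, a small-energy estimate is
used to define a concentration set, to prove isolation and to control
the Kelvin transforms of the $\Phi_i$. Simplicity is proved by
contradiction, after a further rescaling at a second critical point of
$\overline w_i$. Simplicity then enters a spectral and ODE analysis on
the cylinder, which gives gradient estimates and the Green limit. These
control the boundary terms in the local Pohozaev identities for
translations and dilations.

Here Theorem~\ref{thm:key} comes first, and its proof consists of one
elementary lemma applied twice. For Theorem~\ref{thm:simple},
\eqref{eq:weighted} shows that $\overline w_i$ is the corresponding
function of the bubble times a factor tending uniformly to $1$, and
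interpolation controls two derivatives of this factor. For
Theorem~\ref{thm:compact}, we use the dilation identity on all of $\Rn$,
where there are no boundary terms. Centering the dilation at the
barycenter of $|\Phi_i|^{2^*}$ cancels the first-order Taylor term of the
coefficient exactly, so $\nabla\widetilde H_i(y_i)$ need not be
estimated. In particular, compactness no longer depends on simplicity or
on the classification of ground states.

The individual tools have a history. Rescaling at a maximum goes back to
Gidas and Spruck \cite{GS}. Decay of rescaled solutions was obtained from
a bound on their Kelvin transforms by Han \cite{Han} in the scalar case,
and by Li and Tang \cite[Lemma~5.1]{LT}, who derive \eqref{eq:decay} and
a form of \eqref{eq:weighted} for $\Lambda=m_H$ from their small-energy
estimate. The use of the identity \eqref{eq:bochner} is also taken from
\cite{LT}. Combining a center-of-mass normalization with the global
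Kazdan--Warner identity is familiar from the work of Chang, Gursky and
Yang \cite{CGY} on scalar curvature. What we add is the bound on the
inverted solutions by counting bubbles, and the direct passage from this
bound to the three theorems. No result of \cite{LT} or \cite{Xu} is
assumed.

Section~\ref{sec:prelim} contains the background we need.
Theorem~\ref{thm:key} is proved in Section~\ref{sec:key}, and
Theorems~\ref{thm:conc}, \ref{thm:simple} and~\ref{thm:compact} in
Sections~\ref{sec:conc}, \ref{sec:simple} and~\ref{sec:compact}.

\section{Preliminaries}\label{sec:prelim}
\subsection{The Dirac operator and conformal covariance}\label{sec:conf}
Spinors on $\Rn$ are maps into $\mathbb C^{2^{[n/2]}}$. A dot denotes
Clifford multiplication, $(\,,)$ the real part of the Hermitian product,
and $\langle\,,\rangle$ the scalar product of $\Rn$. Clifford
multiplication by a vector is skew-adjoint. The operator
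$D=\sum_je_j\cdot\partial_j$ is symmetric, and $D^2=-\Delta$. Hence, for
smooth $u$,
\[
\tfrac12\Delta|u|^2=|\nabla u|^2-|Du|^2-\sum_j\partial_j(e_j\cdot Du,u).
\]
By mollification this holds in distributions for $u\in C^1$. If moreover
$Du=Vu$ with $V$ real, then $(e_j\cdot Du,u)=0$, and so
\begin{equation}\label{eq:bochner}
\Delta|u|^2=2|\nabla u|^2-2|Du|^2 .
\end{equation}

Let $T:\Rn\cup\{\infty\}\to\Sn$ be an orientation-preserving conformal
diffeomorphism, with $T^*g_0=|T'|^2g_{\Rn}$. It induces a linear
pull-back $T^*$ of spinors, unique up to an overall sign, for which
\[
|T^*\psi|=|T'|^{\frac{n-1}2}\,|\psi|\circ T .
\]
If $\psi$ solves \eqref{eq:dirac}, then $u=T^*\psi$ has the same mass as
$\psi$ and solves $Du=(H\circ T)|u|^{2^*-2}u$ in $\Rn$; see
\cite[Section~2]{BMW}. Since $|T'(z)|=O(|z|^{-2})$, the pull-back of a
continuous spinor is continuous and vanishes at infinity. We choose
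$\pi_p$ to preserve orientation. For $T=\pi_p^{-1}$ one has
$|T'(y)|=2/(1+|y|^2)$.

We also use the orientation-preserving inversion
$I(z)=|z|^{-2}(-z_1,z_2,\dots,z_n)$. Its pull-back acts on spinors on
$\Rn\setminus\{0\}$, where
\begin{equation}\label{eq:inv}
|I^*u|(z)=|z|^{1-n}|u(I(z))|,\qquad I^*T^*\psi=\pm(T\circ I)^*\psi .
\end{equation}
Thus $I^*T^*\psi$ is just $\psi$ read in another chart. In particular, it
extends across the origin as a solution.

\subsection{Elliptic estimates}
For $\Omega'\Subset\Omega\subset\Rn$ and $0<\alpha<1$, the interior $L^q$
and Schauder theory of $D$ (see the appendix of \cite{Ammann}) gives
\begin{align}
\|u\|_{C^{0,\alpha}(\Omega')}&\le
C\bigl(\|u\|_{L^\infty(\Omega)}+\|Du\|_{L^\infty(\Omega)}\bigr),
\label{eq:holder}\\
\|u\|_{C^{1,\alpha}(\Omega')}&\le
C\bigl(\|u\|_{L^\infty(\Omega)}+\|Du\|_{C^{0,\alpha}(\Omega)}\bigr).
\label{eq:schauder}
\end{align}
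We also need to know that each individual solution is continuous. This
is well known (compare \cite{Isobe}). We recall the usual truncation
argument of Brezis--Kato type.

\begin{lem}\label{lem:reg}
A weak solution $\psi\in H^{1/2}$ of \eqref{eq:dirac} belongs to
$W^{1,q}$ for every $q<\infty$.
\end{lem}

\begin{proof}
On the sphere, $D_{g_0}:W^{1,s}\to L^s$ is invertible for $1<s<\infty$.
The Sobolev and H\"older inequalities therefore give
$\|D_{g_0}^{-1}(Wv)\|_r\le C_r\|W\|_n\|v\|_r$ for $2^*\le r<\infty$. Fix
$q\in(2^*,\infty)$. Let $V=H|\psi|^{2^*-2}\in L^n$ and
$W=V\mathbf 1_{\{|\psi|>L\}}$. For large $L$, the operator
$Sv=D_{g_0}^{-1}(Wv)$ has norm at most $\frac12$ on both $L^{2^*}$ and
$L^q$. Since $(V-W)\psi$ is bounded,
$(1-S)\psi=D_{g_0}^{-1}((V-W)\psi)$ lies in $L^q$, and the Neumann series
gives $\psi\in L^q$. As $q$ is arbitrary, $D_{g_0}\psi\in L^q$ for all
$q<\infty$.
\end{proof}

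\subsection{Ground states}
Besides the standard facts above, we quote two results.

\begin{thm}[\cite{FL1}; see also {\cite[Remark~6]{FL2}}]\label{thm:gap}
If $V\in L^n(\Rn)$ is real and $Du=Vu$ has a nonzero distributional
solution $u\in L^{2^*}(\Rn)$, then $\int_{\Rn}|V|^n\,dz\ge m_n$.
\end{thm}

\begin{thm}[{\cite[Theorem~1.2 and Corollary~1.4]{BMW}}]\label{thm:class}
If $u\in\dot H^{1/2}(\Rn)$ solves $Du=|u|^{2^*-2}u$ and has mass $m_n$,
then $u(z)=\lambda^{-\frac{n-1}2}U\bigl((z-z_0)/\lambda\bigr)$ for some
$\lambda>0$ and $z_0\in\Rn$, where
\[
U(z)=\Bigl(\frac2{1+|z|^2}\Bigr)^{\frac n2}(1-z)\cdot\widetilde\Phi_0
\]
and $\widetilde\Phi_0$ is a constant spinor of length
$\frac1{\sqrt2}(\frac n2)^{\frac{n-1}2}$. In particular,
$|U(z)|=\bigl(n/(1+|z|^2)\bigr)^{\frac{n-1}2}$.
\end{thm}

\section{Blow-up rescaling and sharp decay}\label{sec:key}
The following lemma will be applied once to $\varphi_i$ and once to
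$I^*\Phi_i$.

\begin{lem}[Rescaling at a maximum]\label{lem:max}
Let $u_i\not\equiv0$ be continuous solutions of
$Du_i=k_i|u_i|^{2^*-2}u_i$ in $\Rn$ with uniformly bounded mass, where
$k_i$ is real and $\limsup\|k_i\|_\infty\le H_{\max}$. Suppose that
$|u_i|$ attains its maximum at $a_i$, and put
\[
r_i=|u_i(a_i)|^{-\frac2{n-1}},\qquad
v_i(z)=r_i^{\frac{n-1}2}u_i(a_i+r_iz).
\]
Then a subsequence of $v_i$ converges locally uniformly to a spinor $v$
with $|v|\le|v(0)|=1$ and $\int_{\Rn}|v|^{2^*}dz\ge m_H$.
\end{lem}

\begin{proof}
We have $|v_i|\le|v_i(0)|=1$ and $Dv_i=k_i(a_i+r_iz)|v_i|^{2^*-2}v_i$. By
\eqref{eq:holder}, a subsequence converges locally uniformly to some $v$,
and $v\in L^{2^*}$ by Fatou's lemma. We may assume that the coefficients
converge weak-$*$ in $L^\infty$ to a function $k$ with
$|k|\le H_{\max}$. Then $Dv=k|v|^{2^*-2}v$. Since $n(2^*-2)=2^*$,
Theorem~\ref{thm:gap} gives $m_n\le H_{\max}^n\int|v|^{2^*}$.
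\end{proof}

\begin{proof}[\normalfont\bfseries Proof of Theorem~\ref{thm:key}]
\emph{Step 1: the first bubble.}
By Lemma~\ref{lem:reg}, $|\psi_i|$ has a maximum point $x_i$. Pass to a
subsequence with $x_i\to p$, and use the chart $\pi_p$. The conformal
factor $2/(1+|y|^2)$ is strictly decreasing in $|y|$, so
$|y_i|\le|\pi_p(x_i)|\to0$. Also
$|\varphi_i(y_i)|\ge|\varphi_i(\pi_p(x_i))|\to\infty$, so
$\lambda_i\to0$. With $T_i(z)=\pi_p^{-1}(y_i+\lambda_iz)$ we have
\begin{equation}\label{eq:Phi}
\Phi_i=T_i^*\psi_i,\qquad D\Phi_i=K_i|\Phi_i|^{2^*-2}\Phi_i,\qquad
|\Phi_i|\le1 .
\end{equation}
By Lemma~\ref{lem:max} applied to $\varphi_i$, a subsequence of $\Phi_i$
converges locally uniformly to a spinor $\Phi$ of mass at least $m_H$,
with $|\Phi|\le|\Phi(0)|=1$. Since $K_i\to H(p)$ locally uniformly,
$\Phi$ solves the stated equation. We fix this subsequence.

\emph{Step 2: there is no second bubble.}
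By \eqref{eq:inv}, the spinors $u_i=I^*\Phi_i=\pm(T_i\circ I)^*\psi_i$
satisfy the hypotheses of Lemma~\ref{lem:max}, and
$|u_i(z)|\le|z|^{1-n}$. Suppose that $\max|u_i|\to\infty$ along a
subsequence, and take $a_i,r_i,v_i,v$ from the lemma. Then $r_i\to0$, and
the bound $|u_i(z)|\le|z|^{1-n}$ forces $a_i\to0$. For fixed $R$ and
large $i$ we thus have $B_{Rr_i}(a_i)\subset B_{1/R}$, whence
\[
\int_{\Sn}|\psi_i|^{2^*}dv_{g_0}
=\int_{B_R}|\Phi_i|^{2^*}+\int_{B_{1/R}}|u_i|^{2^*}
\ge\int_{B_R}|\Phi_i|^{2^*}+\int_{B_R}|v_i|^{2^*}.
\]
Letting $i\to\infty$ and then $R\to\infty$ gives $\Lambda\ge2m_H$, a
contradiction. Hence $\sup_i\|u_i\|_\infty<\infty$.

\emph{Step 3: conclusion.}
By \eqref{eq:inv}, the last bound says that $|z|^{n-1}|\Phi_i(z)|\le C$.
Together with $|\Phi_i|\le1$, this is \eqref{eq:decay}. By
\eqref{eq:holder}, the $u_i$ are equicontinuous on $\overline{B_1}$. They
converge pointwise to $I^*\Phi$ on $\overline{B_1}\setminus\{0\}$, hence
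uniformly there. That is, $|z|^{n-1}|\Phi_i-\Phi|\to0$ uniformly on
$\{|z|\ge1\}$, which with Step~1 proves \eqref{eq:weighted}.

Scaling back, \eqref{eq:decay} reads
\[
|\varphi_i(y)|\le C\lambda_i^{\frac{n-1}2}
\bigl(\lambda_i+|y-y_i|\bigr)^{1-n}\le C|y-y_i|^{-\frac{n-1}2}.
\]
So $p$ is isolated. Since
$|\psi_i(\pi_p^{-1}(y))|\le(1+|y|)^{n-1}|\varphi_i(y)|$, the first
inequality also shows that $\psi_i\to0$ uniformly outside each
neighborhood of $p$. Thus there is no other blow-up point.
\end{proof}

\begin{rem}
Theorems~\ref{thm:conc}--\ref{thm:compact} use only the case
$\Lambda=m_H$. In that case Step~2 needs only $v\not\equiv0$, and
Theorem~\ref{thm:gap} is needed only for $\Phi$, whose equation has a
constant coefficient. This special case is Isobe's bound \cite{Isobe},
which is also used in \cite{LT}.
\end{rem}

In the remaining sections we work with the subsequence given by
Theorem~\ref{thm:key}.

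\section{Proof of Theorem~\ref{thm:conc}}\label{sec:conc}
Let $M=\int_{\Rn}|\Phi|^{2^*}dz$. By \eqref{eq:weighted},
$\Phi_i\to\Phi$ uniformly and in $L^{2^*}(\Rn)$. For
$\zeta\in C^0(\Sn)$, \eqref{eq:decay} and dominated convergence give
\[
\int_{\Sn}\zeta|\psi_i|^{2^*}dv_{g_0}
=\int_{\Rn}(\zeta\circ T_i)|\Phi_i|^{2^*}dz\longrightarrow M\zeta(p).
\]
Taking $\zeta=1$, and applying Theorem~\ref{thm:gap} to $\Phi$, we find
\begin{equation}\label{eq:mass}
m_H\le H(p)^{-n}m_n\le M\le\Lambda .
\end{equation}
So far we have used only $\Lambda<2m_H$. For $\Lambda=m_H$ equality holds
throughout \eqref{eq:mass}, which proves~(i).

The spinor $u=H(p)^{\frac{n-1}2}\Phi$ then solves $Du=|u|^{2^*-2}u$ and
has mass $m_n$. By \eqref{eq:decay} and $n\ge3$, both $u$ and $Du$ are in
$L^2$, so $u\in W^{1,2}(\Rn)\subset\dot H^{1/2}(\Rn)$. Thus
Theorem~\ref{thm:class} applies. The normalization
$|\Phi|\le|\Phi(0)|=1$ forces $z_0=0$ and $\lambda=n/H(p)$, which
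proves~(ii).\qed

\section{Proof of Theorem~\ref{thm:simple}}\label{sec:simple}
We already know that $p$ is isolated, with any $\bar r$. By
Theorem~\ref{thm:conc}, $|\Phi(z)|^2=(1+|z|^2/\lambda^2)^{1-n}$. Hence
\eqref{eq:weighted} shows that
\[
q_i:=|\Phi_i|^2/|\Phi|^2\longrightarrow1\qquad\text{uniformly on }\Rn .
\]
Let $h_i(t)$ be the mean of $q_i$ over the sphere $|z|=\lambda e^t$. Then
$h_i\to1$ uniformly on $\mathbb R$, and
\begin{equation}\label{eq:w}
\overline w_i(\lambda_i\lambda e^t)
=\Bigl(\frac\lambda{2\cosh t}\Bigr)^{n-1}h_i(t).
\end{equation}
Choose $\rho>0$ so that the $\widetilde H_i$ are uniformly bounded in
$C^{0,\alpha}(B_{2\rho})$. Take $i$ so large that $|y_i|<\rho/2$, and
define $t_i$ by $\lambda_i\lambda e^{t_i}=\rho$. Note that
$t_i\to\infty$. We claim that
\begin{equation}\label{eq:h}
\sup_{t\le t_i}\bigl(|h_i'(t)|+|h_i''(t)|\bigr)\longrightarrow0 .
\end{equation}

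For $0<s\le\rho/\lambda_i$, consider $v(z)=(1+s)^{n-1}\Phi_i(sz)$ on the
annulus $A=\{\frac12<|z|<\frac32\}$. All bounds in this paragraph are
uniform in $i$ and $s$. By \eqref{eq:decay} and \eqref{eq:Phi},
\[
|v|\le C,\qquad
Dv=\frac s{(1+s)^2}\,\widetilde H_i(y_i+\lambda_isz)\,|v|^{2^*-2}v .
\]
The coefficient is bounded in $C^{0,\alpha}(A)$ because
$\lambda_is\le\rho$. By \eqref{eq:holder} and then \eqref{eq:schauder},
$v$ is bounded in $C^{1,\alpha}_{\rm loc}(A)$. By \eqref{eq:bochner} and
the Schauder estimate for $\Delta$, the function $|v|^2$ is bounded in
$C^{2,\alpha}_{\rm loc}(A)$. So is
\[
q_i(sz)=|v(z)|^2\Bigl(\frac{1+s^2|z|^2/\lambda^2}{(1+s)^2}\Bigr)^{n-1},
\]
since the last factor is a polynomial in $z$ with bounded coefficients.
Taking $s=\lambda e^t$, we get
$\|h_i\|_{C^{2,\alpha}([t-1/4,\,t+1/4])}\le C$ for all $t\le t_i$.
Interpolating between this bound and $\|h_i-1\|_\infty\to0$ proves
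\eqref{eq:h}.

The logarithmic derivative of \eqref{eq:w} is
$-(n-1)\tanh t+h_i'(t)/h_i(t)$. By \eqref{eq:h}, for large $i$ it is
positive on $(-\infty,-1]$, strictly decreasing on $[-1,1]$, and negative
on $[1,t_i]$. It therefore has exactly one zero in $(-\infty,t_i)$, and
$\overline w_i$ has exactly one critical point in $(0,\rho)$.\qed

\begin{rem}
Although we do not need them, the gradient estimate and the Green limit
of \cite[Section~6]{LT} follow. The $C^1$ bound for $v$ on $|z|=1$ gives
\[
|\varphi_i(y)|+|y-y_i|\,|\nabla\varphi_i(y)|
\le C|\varphi_i(y_i)|^{-1}|y-y_i|^{1-n},\qquad 0<|y-y_i|\le\rho .
\]
By \eqref{eq:weighted} and the formula for $\Phi$,
\[
|\varphi_i(y_i)|\,\varphi_i(y)
=\lambda_i^{1-n}\Phi_i\Bigl(\frac{y-y_i}{\lambda_i}\Bigr)
\longrightarrow-\lambda^{n-1}\frac y{|y|^n}\cdot\Phi(0)
\]
locally uniformly in $\Rn\setminus\{0\}$. The $C^{1,\alpha}$ bounds
upgrade this to $C^1_{\rm loc}(B_\rho\setminus\{0\})$.
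\end{rem}

\section{Proof of Theorem~\ref{thm:compact}}\label{sec:compact}
In Lemma~\ref{lem:poh} and Proposition~\ref{prop:hess} we are in the
setting of Theorem~\ref{thm:key}, with any $\Lambda<2m_H$.

\subsection{The dilation identity}
We first prove the identity of \cite{AHO} for dilations, in a weak form
that does not differentiate the coefficient.

\begin{lem}\label{lem:poh}
For $b\in\Rn$ put $F_{i,b}=\dv\bigl(|\Phi_i|^{2^*}(z-b)\bigr)$. Then
\[
\int_{\Rn}K_iF_{i,b}\,dz=0,\qquad
\int_{|z|>R}|F_{i,b}|\,dz\le C(1+|b|)R^{-n}\quad\text{for }R\ge1,
\]
with $C$ independent of $i$, $b$ and $R$.
\end{lem}

\begin{proof}
Fix $\chi\in C_c^\infty(B_1)$ with $\chi=1$ on $B_{1/2}$, and let
$E_R=(1-\chi(z/R))\Phi_i$. This spinor vanishes on $B_{R/2}$. By
\eqref{eq:decay} and \eqref{eq:Phi}, $|E_R|\le C|z|^{1-n}$ and
$|DE_R|\le C|z|^{-n}$. Using $n\ge3$ and Plancherel's theorem, we get
\begin{equation}\label{eq:tail}
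\|E_R\|_2+\bigl\|(1+|z|)DE_R\bigr\|_2\le CR^{1-\frac n2},\qquad
\|\nabla E_R\|_2=\|DE_R\|_2\le CR^{-\frac n2}.
\end{equation}
For $|z|>R$ we have
$|F_{i,b}|\le C(1+|b|)\bigl(|z|^{-2n}+|z|^{-n}|\nabla E_R|\bigr)$, so the
second assertion follows from the Cauchy--Schwarz inequality.

For the first, consider the quadratic form
\[
Q(u)=\int_{\Rn}\Bigl(Du,\ \nabla_{z-b}\,u+\frac{n-1}2u\Bigr)dz .
\]
If $u\in C_c^\infty$ and $u_t(z)=t^{\frac{n-1}2}u(b+t(z-b))$, then
$\int(Du_t,u_t)$ does not depend on $t$. Differentiating at $t=1$ gives
$Q(u)=0$. By density, $Q$ vanishes on compactly supported $W^{1,2}$
spinors, in particular on $\Phi_i-E_R$. Now $Q$ is continuous for the
norm $\|u\|_{W^{1,2}}+\|(1+|z|)Du\|_2$, and $E_R\to0$ in this norm as
$R\to\infty$, by \eqref{eq:tail}. Thus $Q(\Phi_i)=0$. By \eqref{eq:Phi}
and $2^*\cdot\frac{n-1}2=n$, the integrand of $Q(\Phi_i)$ equals
$K_iF_{i,b}/2^*$.
\end{proof}

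\subsection{The Hessian and compactness}
\begin{prop}\label{prop:hess}
Suppose that $H_i\to H$ in $C^2$ near $p$. Then $\nabla H(p)=0$, and
$\Hess_{g_0}H(p)$ vanishes if it is semidefinite. In particular, it
vanishes when $\Lambda=m_H$.
\end{prop}

\begin{proof}
Let $G_i=\eta\widetilde H_i$, where $\eta\in C_c^\infty(\Rn)$ equals $1$
near $0$ and has support so small that $G_i\to\eta\widetilde H$ in
$C^2(\Rn)$. The functions $K_i(z)-G_i(y_i+\lambda_iz)$ are uniformly
bounded, and for large $i$ they vanish on $|z|\le c/\lambda_i$, with
$c>0$ fixed. So Lemma~\ref{lem:poh} gives
$\int G_i(y_i+\lambda_iz)F_{i,b}\,dz=O(\lambda_i^n)$. Integrating by
parts, we obtain
\begin{equation}\label{eq:kw}
\int_{\Rn}\bigl\langle z-b,\nabla G_i(y_i+\lambda_iz)\bigr\rangle\,
|\Phi_i|^{2^*}dz=O(\lambda_i^{n-1}),
\end{equation}
uniformly for $b$ in bounded sets.

Let $b_i$ and $b_\infty$ be the barycenters of the measures
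$|\Phi_i|^{2^*}dz$ and $|\Phi|^{2^*}dz$. By \eqref{eq:decay} they exist,
and $b_i\to b_\infty$. Letting $i\to\infty$ in \eqref{eq:kw} gives
$\langle b_\infty-b,\nabla\widetilde H(0)\rangle=0$ for every $b$. Hence
$\nabla H(p)=0$, and $\nabla^2\widetilde H(0)$ represents
$\Hess_{g_0}H(p)$ in our chart.

Now take $b=b_i$. Since $\int(z-b_i)|\Phi_i|^{2^*}dz=0$, we may subtract
any constant vector from $\nabla G_i$ in \eqref{eq:kw}. Therefore
\[
\int_{\Rn}\Bigl\langle z-b_i,\,
\frac{\nabla G_i(y_i+\lambda_iz)-\nabla G_i(y_i+\lambda_ib_i)}{\lambda_i}
\Bigr\rangle\,|\Phi_i|^{2^*}dz=O(\lambda_i^{n-2}).
\]
The integrand is bounded by $C(1+|z|)^{2-2n}$. Since $n\ge3$, this bound
is integrable and the right-hand side tends to $0$. By dominated
convergence,
\[
\int_{\Rn}\nabla^2\widetilde H(0)(z-b_\infty,z-b_\infty)\,
|\Phi|^{2^*}dz=0 .
\]
If the Hessian is semidefinite, the integrand has one sign. The quadratic
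factor then vanishes on the nonempty open set $\{\Phi\ne0\}$, so the
Hessian is zero. When $\Lambda=m_H$, \eqref{eq:mass} shows that $p$ is a
maximum point of $H$, where the Hessian is indeed semidefinite.
\end{proof}

\begin{proof}[\normalfont\bfseries Proof of Theorem~\ref{thm:compact}]
If the theorem fails, there are positive functions $H_i\to H$ in
$C^2(\Sn)$ and solutions $\psi_i$ of \eqref{eq:seq} with mass at most
$m_{H_i}+1/i$ and $\|\psi_i\|_\infty>i$. Since $m_{H_i}\to m_H$,
\eqref{eq:blow} holds with $\Lambda=m_H$. Let $p$ be the point given by
Theorem~\ref{thm:key}. Then $H(p)=H_{\max}$ by \eqref{eq:mass}, and
$\Hess_{g_0}H(p)=0$ by Proposition~\ref{prop:hess}. This contradicts
$\Delta_{g_0}H(p)<0$.
\end{proof}

The same argument gives explicit mass levels.

\begin{cor}\label{cor:range}
Let $H\in C^2(\Sn)$ be positive and let $0<\Lambda<2m_H$. Suppose that
$\Hess_{g_0}H$ is nonzero and semidefinite at every critical point $p$
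with $H(p)^n\Lambda\ge m_n$. Then there are $\delta,C>0$ such that, if
$\|\widehat H-H\|_{C^2}<\delta$, every weak solution of
$D_{g_0}\psi=\widehat H|\psi|^{2^*-2}\psi$ of mass at most $\Lambda$
satisfies $\|\psi\|_\infty\le C$.
\end{cor}

\begin{proof}
Otherwise there is a sequence satisfying \eqref{eq:seq} and
\eqref{eq:blow} with $H_i\to H$ in $C^2$. By \eqref{eq:mass}, the point
$p$ of Theorem~\ref{thm:key} satisfies $H(p)^n\Lambda\ge m_n$. By
Proposition~\ref{prop:hess}, it is a critical point whose Hessian is zero
or indefinite, contrary to the hypothesis.
\end{proof}

\end{document}
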